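\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of the ABP estimate for the $1$-Laplacian]{A short proof of the
Aleksandrov--Bakelman--Pucci estimate for the weighted $1$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kitano's Aleksandrov--Bakelman--Pucci estimate for upper
semicontinuous viscosity subsolutions of fully nonlinear equations of weighted
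$1$-Laplace type, with the same constant and the same contact set. The proof applies
the area formula in $\R^n$ to the map $x\mapsto x-\pi(x)$, where $\pi$ is the nearest
point projection onto the convex hull of a superlevel set. It needs no sup-convolution,
no regularity of level sets, and neither Aleksandrov's differentiability theorem nor
the coarea formula.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns subsolutions of
\begin{equation}\label{F}
 |\nabla u|^{(2-n)/(n-1)}F(x,\widetilde D^2u)=f(x)
\end{equation}
in a bounded domain $\Omega\subseteq\R^n$, $n\geq2$. The operator $F$ is uniformly
elliptic, but it sees only the part $\widetilde D^2u$ of the Hessian that is tangent to
the level sets of $u$. The choice $F=\tr$ gives the weighted $1$-Laplace equation
\[
 |\nabla u|^{1/(n-1)}\operatorname{div}\frac{\nabla u}{|\nabla u|}=f(x).
\]

For uniformly elliptic equations, the Aleksandrov--Bakelman--Pucci (ABP) estimate
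bounds a subsolution by the $L^n$ norm of $f^-$ over the set where it meets its concave
envelope; see \cite{CafCab}. Versions for the $p$-Laplacian and for other singular or
degenerate operators are proved in \cite{ACP,DFQ,Imb}, and the infinity Laplacian is
treated by a level-set argument in \cite{CDDM}. For smooth functions on convex sets,
Kolesnikov \cite[Section~5]{Kol} bounded $\sup u$ by the boundary values and a
contact-set integral of $|\nabla u|$ times the Gauss curvature of the level sets. His
inequality is a relative of the parabolic ABP estimate \cite{Tso}.

The estimate for viscosity subsolutions of \eqref{F} is due to Kitano
\cite[Theorem~1.1]{Kit}. Following that paper, let $\Theta(u^+,\Omega)$ be the set of
those $x\in\Omega$ for which some unit vector $\nu$ satisfies
\[
 u^+\leq u^+(x)\quad\text{on }\{y\in\Omega:(y-x)\cdot\nu>0\}.
\]

\begin{thm}[Kitano]\label{main}
Assume that $F\in C(\overline\Omega\times\mathcal S^n)$ is uniformly elliptic with
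constants $0<\lambda\leq\Lambda$, that $F(\cdot,0)=0$, and that
$f\in C(\overline\Omega)$. Then every viscosity subsolution
$u\in\operatorname{USC}(\overline\Omega)$ of \eqref{F} in $\Omega$ with $u\leq0$ on
$\partial\Omega$ satisfies
\begin{equation}\label{ABP}
 \sup_\Omega u\leq
 \frac{1}{\lambda^{n-1}(n-1)^{n-1}\mathcal H^{n-1}(\partial B_1)}
 \int_{\Theta(u^+,\Omega)}(f^-)^{n-1}\,dx.
\end{equation}
\end{thm}

\begin{rem}
The constant cannot be improved. Equality holds for $\Omega=B_1$, $F=\lambda\tr$,
$u=1-|x|^n$ and $f=-\lambda(n-1)n^{1/(n-1)}$.
\end{rem}

The difficulty in Theorem~\ref{main} is that $u$ is only semicontinuous. In \cite{Kit}
the equation is extended to $\R^n$ and $u$ is replaced by a modified sup-convolution,
whose quasiconcave envelope is shown to have $C^{1,1}$ level sets. Aleksandrov's
theorem, the area formula on these hypersurfaces and the coarea formula give the
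estimate for the approximation. A stability result for contact sets then allows the
passage to the limit.

Our purpose is to give a proof without these steps. We keep the geometry of
\cite{Kit,Kol}: every direction is normal to the convex hull $K_t$ of $\{u\geq t\}$.
As in \cite{Kit}, the equation controls a determinant through the
arithmetic--geometric mean inequality. However, we differentiate neither $u$ nor an
envelope of $u$. We differentiate $\operatorname{dist}(x,K_t)$, which is monotone in
$t$ and whose square is $C^{1,1}$ in $x$, however rough $u$ may be. One test function
argument, applied to $u$ itself, gives a pointwise inequality between the derivatives
in $x$ and in $t$. Integrating this inequality proves the theorem.

The individual devices are borrowed. Changing the labels of level sets and passing to
distance functions are standard for geometric flows \cite{CGG,ES,Son}. Obtaining second
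derivatives from Rademacher's theorem for a projection or a resolvent is familiar from
proofs of Aleksandrov's theorem; see \cite{ACH} and the appendix of \cite{CIL}.
Santilli \cite{San} used nearest point projections to prove ABP inequalities for
singular sets of bounded mean curvature.

Section~\ref{s2} fixes the notation and collects the tools. Section~\ref{s3} contains
the pointwise inequality and the proof of Theorem~\ref{main}.

\section{Notation and preliminaries}\label{s2}

Throughout, $B_r=\{x\in\R^n:|x|<r\}$, $a^\pm=\max\{\pm a,0\}$, and $\mathcal S^n$ is
the set of symmetric $n\times n$ matrices. Lebesgue measure $\mathcal L^n$ and
Hausdorff measure $\mathcal H^{n-1}$ are related by
$\mathcal H^{n-1}(\partial B_1)=n\mathcal L^n(B_1)$. For $p\neq0$, let $P_p$ be the
orthogonal projection onto $p^\perp$, and put
$\widetilde D^2\phi=P_{\nabla\phi}D^2\phi\,P_{\nabla\phi}$ wherever $\nabla\phi\neq0$.

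Uniform ellipticity means that $F(x,X)-F(x,Y)$ lies between the minimum and the maximum
of $\tr(A(X-Y))$ over $\lambda I\leq A\leq\Lambda I$. Together with $F(x,0)=0$ it gives
\begin{equation}\label{ell}
 F(x,-X)\leq-\lambda\tr X\quad\text{for }X\geq0,
\end{equation}
which is all that we use about $F$. We abbreviate
\[
 g:=\left(\frac{f^-}{\lambda(n-1)}\right)^{n-1}\in C(\overline\Omega).
\]
The notion of subsolution is that of \cite{Kit}.

\begin{dfn}\label{visc}
We call $u\in\operatorname{USC}(\overline\Omega)$ a viscosity subsolution of \eqref{F}
in $\Omega$ if
\[
 |\nabla\phi(z)|^{(2-n)/(n-1)}F\bigl(z,\widetilde D^2\phi(z)\bigr)\geq f(z)
\]
for each $z\in\Omega$ and each $\phi\in C^2(\Omega)$ with $\nabla\phi(z)\neq0$ that
touches $u$ from above at $z$.
\end{dfn}

It is enough that $\phi$ be defined and lie above $u$ near $z$, since it can be replaced
by $\zeta\phi+(1-\zeta)\max_{\overline\Omega}u$ for a cutoff function $\zeta$. We apply
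the definition in the following form.

\begin{lem}\label{test}
Let $u$ be as in Theorem~\ref{main}, let $q\in C^2(\R^n)$, and let $\beta\in C^2(\R)$
satisfy $0<\beta'\leq w$ for a constant $w$. Suppose that $q+\beta(u)$ has a local
maximum at $z\in\Omega$, with $p:=\nabla q(z)\neq0$ and $D^2q(z)\geq0$. Then
\[
 \left(\frac{\tr\widetilde D^2q(z)}{n-1}\right)^{n-1}\leq w\,g(z)\,|p|^{n-2}.
\]
\end{lem}

\begin{proof}
Let $m=q(z)+\beta(u(z))$ and $b=\beta'(u(z))$. The function $\phi=\beta^{-1}(m-q)$ is
$C^2$ near $z$ and touches $u$ from above there. We have $\nabla\phi(z)=-p/b$, and
$D^2\phi(z)$ differs from $-D^2q(z)/b$ by a multiple of $p\otimes p$. Hence
$\widetilde D^2\phi(z)=-\widetilde D^2q(z)/b$. Definition~\ref{visc} and \eqref{ell}
give
\[
 0\leq\lambda\tr\widetilde D^2q(z)\leq f^-(z)\,b^{1/(n-1)}|p|^{(n-2)/(n-1)}.
\]
Raise this to the power $n-1$ and use $b\leq w$.
\end{proof}

We need two classical differentiation theorems; see, for example, \cite{Fed}.
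\begin{enumerate}
\item[(A)] (Rademacher's theorem and the area formula.) A Lipschitz map
$T:\R^n\to\R^n$ is differentiable almost everywhere, and
$\mathcal L^n(T(U))\leq\int_U|\det DT|\,dx$ for every open set $U$.
\item[(B)] (Lebesgue's theorem.) A nondecreasing function $h:(a,b)\to[0,c]$ has a
finite derivative almost everywhere, and $\int_a^bh'\,dt\leq c$.
\end{enumerate}

Finally, let $K\subseteq\R^n$ be nonempty, compact and convex. Let $\pi(x)$ be the
point of $K$ nearest to $x$, and set
\[
 T(x)=x-\pi(x),\qquad d(x)=|T(x)|=\operatorname{dist}(x,K).
\]
We recall the elementary facts (see \cite{HUL}) that $\pi$ is $1$-Lipschitz, that
$T=\nabla(d^2/2)$, and that for $z\in K$ and $\xi\in\R^n$,
\begin{equation}\label{proj}
 \pi(z+\xi)=z\quad\Longleftrightarrow\quad\xi\cdot z=\max_{y\in K}\xi\cdot y.
\end{equation}

\begin{prop}\label{conv}
The map $T$ has the following properties.
\begin{enumerate}
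\item[(i)] If $T$ is differentiable at $x$, then $A=DT(x)$ is symmetric, $A\geq0$,
$AT(x)=T(x)$, and
\[
 T(x)\cdot y+\tfrac12\langle Ay,y\rangle\leq o(|y|^2)
 \quad\text{as }y\to0\text{ with }\pi(x)+y\in K.
\]
\item[(ii)] For every $r>0$,
$\displaystyle\ \mathcal L^n(B_r)\leq\int_{\{0<d<r\}}\det DT\,dx$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The matrix $A$ is the second derivative of $d^2/2$ at $x$, so it is symmetric. It
is nonnegative because $\|I-A\|=\|D\pi(x)\|\leq1$. By \eqref{proj},
$T(x+sT(x))=(1+s)T(x)$ for $s>0$, whence $AT(x)=T(x)$. If $\pi(x)+y\in K$, then
$d(x+y)\leq|x-\pi(x)|=d(x)$, and the last assertion follows from Taylor's formula for
$d^2/2$.

(ii) Given $\xi\in\R^n$, let $z$ maximize $y\mapsto\xi\cdot y$ on $K$. Then
$T(z+\xi)=\xi$ by \eqref{proj}. Thus $T$ maps $\{0<d<r\}$ onto $B_r\setminus\{0\}$, and
(A) applies.
\end{proof}

\section{The ABP estimate for the weighted \texorpdfstring{$1$}{1}-Laplacian}\label{s3}

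Let $u$ be as in Theorem~\ref{main} and write $\Theta=\Theta(u^+,\Omega)$. We may assume
that $M:=\max_{\overline\Omega}u>0$. For $0<t<M$, the set
\[
 E_t:=\{x\in\overline\Omega:u(x)\geq t\}
\]
is a nonempty compact subset of $\Omega$. Let $K_t$ be its convex hull, and let
$\pi_t$, $T_t$, $d_t$ be the maps associated with $K_t$ in Section~\ref{s2}. A linear
function has the same maximum on $E_t$ as on $K_t$. Since the sets shrink as $t$ grows,
$d_t(x)$ is nondecreasing in $t$.

To see what to expect, suppose for a moment that $u$ is smooth, with nonvanishing
gradient on $\partial E_t$, and that its superlevel sets are convex. Let $x\notin K_t$,
and let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\partial K_t$ at
$z=\pi_t(x)$. The equation gives $|\nabla u(z)|\prod_i\kappa_i\leq g(z)$. Moreover
$\partial_td_t(x)=1/|\nabla u(z)|$, and the eigenvalues of $DT_t(x)$ are $1$ and
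$d_t\kappa_i/(1+d_t\kappa_i)\leq d_t\kappa_i$. This leads to \eqref{key} below. No
derivative of $u$ appears in that inequality, and we now prove it without any
smoothness or convexity assumption.

\begin{lem}\label{point}
Let $0<t<M$ and $x\notin K_t$. Suppose that $\partial_td_t(x)$ exists and is finite,
and that $T_t$ is differentiable at $x$ with $\det DT_t(x)>0$. Then
$\pi_t(x)\in\Theta\cap E_t$ and
\begin{equation}\label{key}
 \det DT_t(x)\leq g(\pi_t(x))\,d_t(x)^{n-1}\,\partial_td_t(x).
\end{equation}
\end{lem}

\begin{proof}
Translate the coordinates so that $\pi_t(x)=0$. Then $T_t(x)=x$ and $d_t(x)=|x|>0$. The
matrix $A=DT_t(x)$ is positive definite. Fix $\theta\in(0,1)$ and
$w>|x|\,\partial_td_t(x)$.

\medskip
\noindent\textbf{Step 1: a barrier for $K_t$.}
By Proposition~\ref{conv}(i) and $A>0$, there is $\rho>0$ such that
\[
 x\cdot y+\tfrac\theta2\langle Ay,y\rangle<0
 \quad\text{for }y\in K_t,\ 0<|y|<\rho.
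\]
In particular $x\cdot y<0$ for these $y$, and hence for all $y\in K_t\setminus\{0\}$,
because $K_t$ is convex and contains $0$. So $0$ is the only maximum point of
$y\mapsto x\cdot y$ on $K_t$, and it must belong to $E_t$. If $y\in\Omega$ and
$x\cdot y>0$, then $y\notin E_t$, so $u^+(y)<t\leq u(0)$. Thus $0\in\Theta\cap E_t$.

Choose $\chi\in C_c^\infty(B_\rho)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$, and set
$q(y)=x\cdot y+\frac\theta2\chi(y)\langle Ay,y\rangle$. Then $q(0)=0$ and
\begin{equation}\label{q}
 x\cdot y\leq q(y)<0\quad\text{for }y\in K_t\setminus\{0\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: touching $u$.}
For $\delta>0$, let $\beta(s)=\delta\tanh\bigl(w(s-t)/\delta\bigr)$, so that
\[
 \beta(t)=0,\qquad 0<\beta'\leq w=\beta'(t),\qquad \beta<\delta.
\]
The upper semicontinuous function $q+\beta(u)$ attains its maximum $m_\delta$ over $E_t$
at some point $z_\delta$. We claim that $m_\delta>0$. For $t<s<M$, restricting to $E_s$
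and using \eqref{q} gives
\[
 m_\delta\geq\beta(s)+\max_{y\in E_s}x\cdot y
 \geq\beta(s)+x\cdot\pi_s(x)
 \geq\beta(s)-|x|\bigl(d_s(x)-d_t(x)\bigr),
\]
where the last step uses $x\cdot\pi_s(x)=|x|^2-x\cdot T_s(x)$. The right-hand side
vanishes at $s=t$, and its derivative there is $w-|x|\,\partial_td_t(x)>0$. This proves
the claim.

The claim has two consequences. First, $z_\delta$ is a local maximum point of
$q+\beta(u)$ in $\Omega$, and not only in $E_t$. Indeed, $q(z_\delta)\leq0$, so
$q<m_\delta$ near $z_\delta$, while $\beta(u)<0$ outside $E_t$. Second,
$q(z_\delta)>-\delta$. By \eqref{q} and the compactness of $E_t$, this forces
$z_\delta\to0$ as $\delta\downarrow0$.

\medskip
\noindent\textbf{Step 3: using the equation.}
For small $\delta$ we have $D^2q(z_\delta)=\theta A$, and
$\nabla q(z_\delta)\to x\neq0$. Apply Lemma~\ref{test} at $z_\delta$ and let
$\delta\downarrow0$ to obtain
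\[
 \theta^{n-1}\left(\frac{\tr(P_xAP_x)}{n-1}\right)^{n-1}\leq w\,g(0)\,|x|^{n-2}.
\]
Since $A$ is symmetric and $Ax=x$, its eigenvalues on $x^\perp$ have sum
$\tr(P_xAP_x)$ and product $\det A$. By the arithmetic--geometric mean inequality, the
left-hand side is at least $\theta^{n-1}\det A$. Letting $\theta\uparrow1$ and
$w\downarrow|x|\,\partial_td_t(x)$ gives \eqref{key}.
\end{proof}

It remains to integrate \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Theta$ is relatively closed in $\Omega$. Indeed, let $x_j\in\Theta$ tend to
$x\in\Omega$, and pass to a subsequence along which the associated unit vectors tend to
some $\nu$. If $y\in\Omega$ and $(y-x)\cdot\nu>0$, then
$u^+(y)\leq\limsup_ju^+(x_j)\leq u^+(x)$.

Fix $\eta\in(0,M)$. Let $G$ equal $g$ on the compact set $\Theta\cap E_\eta$ and $0$
elsewhere in $\R^n$. Then $G$ is bounded, upper semicontinuous and compactly supported.
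Hence the lower semicontinuous functions $G_r(x):=\sup_{|y-x|<r}G(y)$ are integrable
and decrease to $G$ as $r\downarrow0$.

The function $d_t(x)$ is monotone in $t$ and continuous in $x$, so it is Borel in
$(t,x)$. So are its Dini derivatives in $t$, which by monotonicity can be computed along
the increments $\pm1/k$, $k\in\mathbb N$. By (B) and Fubini's theorem,
$\partial_td_t(x)$ exists in $[0,\infty)$ for almost every $(t,x)$. Thus, for each
$r>0$ and almost every $t\in(\eta,M)$, Proposition~\ref{conv}(ii) and Lemma~\ref{point}
yield
\[
 r^n\mathcal L^n(B_1)
 \leq\int_{\{0<d_t<r\}}G_r\,d_t^{\,n-1}\,\partial_td_t\,dx
 \leq\frac1n\int_{\R^n}G_r\,\partial_t\bigl(\min\{d_t,r\}^n\bigr)\,dx.
\]
Integrate over $t\in(\eta,M)$ and exchange the order of integration. For each $x$, the
function $t\mapsto\min\{d_t(x),r\}^n$ is nondecreasing with values in $[0,r^n]$, so (B)
gives
\[
 (M-\eta)\,r^n\mathcal L^n(B_1)\leq\frac{r^n}{n}\int_{\R^n}G_r\,dx.
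\]
Cancel $r^n$ and let $r\downarrow0$. By dominated convergence,
\[
 (M-\eta)\,\mathcal H^{n-1}(\partial B_1)\leq\int_{\R^n}G\,dx\leq\int_\Theta g\,dx.
\]
Letting $\eta\downarrow0$ gives \eqref{ABP}.
\end{proof}

\section*{Declaration of generative AI}
This note was written by Claude, an AI system developed by Anthropic.

\end{document}
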